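\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Ord}{Ord}\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sel}{Sel}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\codim}{codim}
\newtheorem*{teono}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{ass}[teo]{Assumption}
\newtheorem{quest}[teo]{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Eisenstein components of positive excess]{Eisenstein components of eigenvarieties along which Urban's conjecture fails everywhere}
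\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Urban recovers the dimension of an irreducible component of an eigenvariety from the cohomological degrees in which its points appear. We show that even its generic form is false. For $\GL_3$ over CM fields, and for the Shimura varieties of $\U(3,3)$, we construct components at all of whose points the range of degrees exceeds the predicted one by an arbitrarily large amount. For $\SO_{10}$ over $\Q$ the failure already occurs in codimension one. The proofs rest on a computation of the boundary cohomology along Eisenstein families without classical points.
\end{abstract}
\maketitle

\section*{Introduction}
Throughout, $p$ is an odd prime. Building on ideas of Hida and of Ash--Stevens, Urban \cite{Ur}, Xiang \cite{Xi} and Hansen \cite{Han} attached eigenvarieties to reductive groups. Hansen's eigenvariety $\mc E$ parametrises all finite slope eigensystems in overconvergent cohomology, cuspidal or not. It need not be equidimensional, and a basic problem is to find the dimensions of its components.

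For $x\in\mc E$, let $l(x)$ be the difference between the largest and the smallest degree in which $x$ occurs. For an irreducible component $\mc C$, let $\codim\mc C$ be the dimension of the weight space minus that of $\mc C$. Newton proved that $l(x)\geq\codim\mc C$ for all $x\in\mc C$ \cite[Theorem 1.1.6]{Han}. Urban conjectured that a point lying only on $\mc C$ occurs in exactly $1+\codim\mc C$ consecutive degrees \cite[Conjecture 5.7.3]{Ur}. In particular the \emph{excess}
\[
e(\mc C)=\min_{x\in\mc C}l(x)-\codim\mc C
\]
should vanish. This is the generic form of the conjecture. It does not see exceptional points, and it is the statement needed to read off the dimension of $\mc C$.

For components through suitable cuspidal points, the conjecture is the non-abelian Leopoldt conjecture. It was proved by Urban for groups with discrete series and by Hansen in defect one; see \cite{BGW} for its present status. For Eisenstein components, Brasca and Rosso \cite{BR} constructed non-cuspidal families on symplectic and unitary Shimura varieties, and verified the conjecture for $\mathrm{GSp}_4/\Q$ under a hypothesis comparing their eigenvariety with $\mc E$. Our main result concerns one of their unitary Shimura varieties.

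\begin{teono}[Theorem \ref{teo:CM}]
For every $m\geq1$ there is a CM field $F$, in which $p$ splits completely, with the following property. For suitable tame levels, the eigenvarieties of $\GL_3/F$ and of the quasi-split group $\U(3,3)$ of $F/F^+$ each have an ordinary irreducible component $\mc C$ such that
\[
l(x)\geq\codim\mc C+2m-1\qquad\text{for every }x\in\mc C.
\]
\end{teono}

So the conjecture cannot be repaired by discarding a proper closed subset of each component, nor by allowing a bounded error. Our second result needs no Galois representations.

\begin{teono}[Theorem \ref{teo:SO}]
For a suitable tame level, the eigenvariety of the split group $\SO_{10}/\Q$ has an ordinary irreducible component $\mc C$ of codimension one such that $l(x)\geq2$ for every $x\in\mc C$.
\end{teono}

All these components are Eisenstein. We prove nothing about the non-abelian Leopoldt conjecture.

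Let us explain the mechanism. Consider a family induced from a Levi subgroup $M$, and call \emph{chambers} the rational parabolic subgroups with Levi $M$. A root of the split centre of $M$ is the restriction of several absolute roots. We say that it is \emph{winning} if most of them belong to the Borel subgroup used at $p$. If the family has classical points of regular weight, the winning roots lie in one chamber, which carries the Eisenstein cohomology. But a $p$-adic weight need not be dominant, and majorities need not be transitive. For $\GL_3/F$, each place above $p$ orders three Hecke characters. As in Condorcet's paradox, majorities can prefer the first to the second, the second to the third, and the third to the first.

We show that \emph{every} chamber whose simple roots are winning contributes to the boundary cohomology (Theorem \ref{teo:boundary}). This is possible because our families have classical points for the proper Levi subgroups, although they have none for $G$. The contributions lie in different degrees, and Poincar\'e duality forces a positive excess.

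It remains to show that the family lies in no larger component. For $\SO_{10}$ this follows from purity. Over $F$ the Galois representation has non-split ordinary extensions all around the cycle, and we must show that they cannot be composed. We do so by letting two of the three characters collide.

Section \ref{sec:an} collects what we need over $\mathbb C$. Section \ref{sec:p} computes the ordinary cohomology of the boundary, using the method of \cite{Hau} and \cite[\S5]{ACC}. Sections \ref{sec:SO} and \ref{sec:CM} construct the components.

\section{Analytic section}\label{sec:an}
The aim of this section is to recognise the Levi subgroup from which an ordinary classical eigensystem is induced. We fix an isomorphism $\overline\Q_p\cong\mathbb C$.

\subsection{Faces}
Let $G$ be a connected quasi-split reductive group over $\Q$, split over $\Q_p$. Let $T$ be a maximal torus of a rational Borel subgroup and $W$ the absolute Weyl group. We identify characters and cocharacters of $T$ by an invariant inner product. Positivity refers to a Borel subgroup $B=TN$ of $G_{\Q_p}$, \emph{which need not be rational}. Changing $B$ only changes the eigenvariety by the action of $W$. Let $\rho$ be the half-sum of the positive roots. For an algebraic weight $\lambda$ we always write $h=\lambda+\rho$.

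Let $K_\infty$ be the identity component of a maximal compact subgroup of $G(\R)$ adapted to $T$, and let $K^p$ be a neat tame level. For a rational Levi subgroup $L\supset T$ with split centre $A_L$, let $S_L$ be the tower of locally symmetric spaces defined by $(K_\infty\cap L(\R))A_L(\R)^\circ$. Let $\partial$ be the Borel--Serre boundary of $S_G$.

A \emph{face} is a parabolic subgroup $P=L_PU_P\supset T$ of $G_{\Q_p}$ that is $W$-conjugate to a rational one; we allow $P=G$. We regard $L_P$ as a group over $\Q$ by means of such a conjugation, the identity if $P$ is rational, and give it the Borel subgroup $B\cap L_P$. We write:
\begin{itemize}
\item $\ell(P)$ for the number, and $\alpha_P$ for the sum, of the roots in $U_P\cap N$;
\item $\pr_P$ for the orthogonal projection onto the span of the rational characters of $L_P$;
\item $\partial_P$ for the closed boundary stratum of the conjugacy class of $P$.
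\end{itemize}
If $\rho_P$ is the half-sum of the roots in $U_P$, then
\begin{equation}\label{eq:rho}
\alpha_P+\rho_{L_P}=\rho+\rho_P.
\end{equation}
Everything in this section applies equally to the groups $L_P$.

\subsection{Eisenstein cohomology}
Let $\lambda$ be dominant, and let $V_\lambda^\vee$ be the dual of the representation of highest weight $\lambda$. Kostant's theorem gives \cite[\S2]{Sw}
\begin{equation}\label{eq:kostant}
H^q(\partial_P,V_\lambda^\vee)=\bigoplus_{Q}\Ind H^{q-\ell(Q)}(S_{L_Q},V^\vee_{\lambda+\alpha_Q}).
\end{equation}
Here $Q$ runs over the faces conjugate to $P$, and $\Ind$ is unnormalised induction to $G(\mathbb A_f)$. Let $I(Q,\lambda)$ be the part of the summand of $Q$ that is induced from cuspidal cohomology.

\begin{teo}[{\cite[Theorems 18, 19]{Fr}, \cite{LS}}]\label{teo:franke}
Let $\lambda$ be regular dominant. Then $H^*(S_G,V_\lambda^\vee)$ is a direct sum of graded modules $I(Q,\lambda)$, for faces $Q$ whose closed positive chamber contains $\pr_Qh$. If $\pr_Qh$ is far inside this chamber, then $I(Q,\lambda)$ occurs once and is given by convergent Eisenstein series. On it, restriction to $\partial_Q$ followed by projection to the summand of $Q$ in \eqref{eq:kostant} is the natural inclusion.
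\end{teo}

\subsection{Ordinary eigensystems}
Let $\TT$ be the tensor product of the spherical Hecke algebra outside a finite set $S\ni p$ and of the group algebra of $X_*(T)$, with basis $U_\mu$. Let $I$ be the Iwahori subgroup. For dominant $\mu$, the operator $U_\mu$ acts on cohomology of level $I$ with coefficients $V_\lambda^\vee$ as $p^{\langle\lambda,\mu\rangle}[I\mu(p)I]$, and it preserves a lattice. An eigensystem $x$ is \emph{ordinary} if all the $x(U_\mu)$ are units. We let $\TT$ act on the cohomology of $S_{L_P}$, at the tame levels induced by $K^p$, through the unnormalised Satake map and $U_\mu\mapsto U_\mu$.

\begin{defin}
An eigensystem $x$ of weight $\lambda$ is \emph{cuspidal on the face $Q$} if $\lambda+\alpha_Q$ is regular dominant for $L_Q$ and $x$ occurs in the ordinary part of $H^*_{\rm cusp}(S_{L_Q},V^\vee_{\lambda+\alpha_Q})$. We do not ask that $\lambda$ be dominant for $G$.
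\end{defin}

By \eqref{eq:rho}, such an $x$ has the Satake parameters of the normalised induction of a cuspidal representation $\pi$ of $L_Q$. This $\pi$ has infinitesimal character $h$, and $\pi\otimes|\pr_Qh|^{-1}$ is unitary.

\begin{lemma}\label{lem:size}
\begin{enumerate}
\item If $\lambda$ is regular dominant, every ordinary eigensystem in $I(Q,\lambda)$ is cuspidal on $Q$.
\item If $x$ is cuspidal on $Q$, the complex absolute value of $x(U_\mu)$ is
\[
p^{\langle h-\pr_Qh,\,\mu\rangle+O(1)},
\]
where the error is bounded in terms of $G$, $p$ and $\mu$ only.
\end{enumerate}
\end{lemma}
\begin{proof}
The eigenvalues of $U_\mu$ are the numbers $p^{\langle h,\mu\rangle}\chi(\mu(p))$, for $\chi$ an unramified exponent of the normalised Jacquet module.

(1) The exponents of the induction of $\pi_p$ are the $w\chi$, where $\chi$ is an exponent of $\pi_p$ and $w\in W$ keeps the positive roots of $L_Q$ positive. Define $s$ by $\langle s,\mu\rangle=v_p(\chi(\mu(p)))$. By integrality on $L_Q$, the vector $h+s$ is a non-negative combination of positive roots of $L_Q$. The slope of $w\chi$ is
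\[
h+ws=(h-wh)+w(h+s).
\]
Both terms are non-negative combinations of positive roots. So the slope vanishes only if $w=1$ and $h+s=0$.

(2) The element $[I\mu(p)I]$ of the Iwahori--Hecke algebra of $L_Q$ and its inverse have bounded norm on unitary representations. Apply this to $\pi_p\otimes|\pr_Qh|^{-1}$.
\end{proof}

\section{$p$-adic section}\label{sec:p}
We now let the weight vary. Put $T_0=T(\Z_p)$ and $\Lambda=\Z_p[[T_0]]$. We write $\kappa$ for the tautological character of $T_0$ with values in any $\Lambda$-algebra.

\subsection{Ordinary cohomology}
Let $R$ be a $\Lambda$-algebra of finite cardinality. For a bounded below complex $\Pi$ of smooth $R[B(\Q_p)]$-modules, put
\[
\Ord^q(\Pi,\kappa)=\varinjlim_{N_0}H^q(T_0N_0,\Pi\otimes\kappa^{-1}).
\]
The limit is taken along corestrictions, over the $T_0$-stable compact open subgroups of $N(\Q_p)$. The element $\mu(p)$ acts on it as $U_\mu$.

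Let $Y$ be $S_G$, $\partial$ or $\partial_P$, and let $\Pi(Y)$ be the complex computing its cohomology with coefficients in $R$, at infinite level at $p$. Then $\Ord^q(\Pi(Y),\kappa)$ is Hida's ordinary cohomology with coefficients $\kappa^{-1}$. It can be computed at any level at $p$ that has an Iwahori decomposition with torus $T_0$ and to which $\kappa$ extends.

We use the following standard facts of Hida theory; see \cite{Hi}, \cite[\S\S2, 6]{KT}, \cite[\S5.2]{ACC} and, for general groups, \cite{Ro}.
\begin{itemize}
\item There is a perfect complex $C(Y)$ of $\Lambda$-modules, on which $\TT$ acts up to homotopy, with $H^q(C(Y)\otimes R)=\Ord^q(\Pi(Y),\kappa)$. Compatible maps at finite level glue. There is a similar complex $C_c(S_G)$ for compact supports, and a triangle $C_c(S_G)\to C(S_G)\to C(\partial)$.
\item The fibre of $C(S_G)$ at a weight $\kappa$ computes the slope zero part of overconvergent cohomology. If $\kappa=\lambda$ is dominant algebraic, this is the ordinary part of $H^*(S_G,V_\lambda^\vee)$.
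\end{itemize}
The slope zero locus of $\mc E$ is a union of irreducible components. Up to nilpotents, it is the generic fibre of the finite $\Lambda$-algebra generated by $\TT$ on $C(S_G)$.

\begin{lemma}\label{lem:dual}
Let $G$ be $\mathrm{Res}_{F/\Q}\GL_3$ or $\SO_{10}$, with $K^p$ stable under $\sigma(g)={}^tg^{-1}$. Let $d=\dim S_G$. A $\overline\Q_p$-valued eigensystem occurs in $H^q(C_c(S_G)\otimes\kappa)$ if and only if it occurs in $H^{d-q}(C(S_G)\otimes\kappa)$.
\end{lemma}
\begin{proof}
The manifolds are orientable because $K_\infty$ is connected. At the level of matrices that are diagonal modulo a large power of $p$, Poincar\'e duality pairs $H^q_c(\kappa^{-1})$ with $H^{d-q}(\kappa)$, modulo any given power of $p$. The adjoint of a double coset is its inverse. The automorphism $\sigma$ preserves this level and inverts $T$. So it replaces $\kappa$ by $\kappa^{-1}$, and carries the adjoint of each operator of $\TT$ back to that operator. Now pass to the limit.
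\end{proof}

\subsection{The boundary strata}
The next result is a form of the computations in \cite[\S3]{Hau} and \cite[\S5.3]{ACC}.

\begin{prop}\label{prop:geom}
Let $P$ be a face and $\Pi$ a bounded below complex of smooth $R[L_P(\Q_p)]$-modules. There is a spectral sequence converging to $\Ord^*(\Ind_P^G\Pi,\kappa)$ whose first page, in total degree $q$, is
\[
\bigoplus_{Q}\Ord^{q-\ell(Q)}_{B\cap L_Q}(\Pi,\kappa\alpha_Q).
\]
Here $Q$ runs over the faces conjugate to $P$, and $\Pi$ is transported to $L_Q$. It is functorial in $\Pi$ and $R$, and commutes with the $U_\mu$.
\end{prop}
\begin{proof}
The Bruhat filtration has one graded piece for each $Q$, the compact induction of $\Pi$ from $TN'$ to $B$, where $N'=N\cap Q$. This piece is the union over $N_0$ of the inductions from $T_0(N_0\cap N')$ to $T_0N_0$. Shapiro's lemma is compatible with corestriction, so $\Ord^q$ of the piece is
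\[
\varinjlim_{N_0}H^q(T_0(N_0\cap N'),\Pi\otimes\kappa^{-1}).
\]
For a cofinal family of $N_0$ we have $N_0\cap N'=(N_0\cap L_Q)\ltimes U_0$, with $U_0=N_0\cap U_Q$.

The group $U_0$ acts trivially on $\Pi$ and satisfies Poincar\'e duality in dimension $\ell(Q)$. Corestriction is dual to restriction, and restriction to a much smaller subgroup vanishes in positive degree. So only the top cohomology of $U_0$ survives in the limit. On it $N\cap L_Q$ acts trivially, and $t\in T(\Q_p)$ acts by $(\alpha_Q(t)|\alpha_Q(t)|_p)^{-1}$. This character is $\alpha_Q^{-1}$ on $T_0$ and is trivial on the $\mu(p)$. We conclude by Hochschild--Serre.
\end{proof}

Let $\Pi_P$ be the sum of the complexes $\Pi(S_{L_P})$ over the tame levels indexed by $P(\mathbb A_f^p)\backslash G(\mathbb A_f^p)/K^p$. The $p$-adic tower over a nilmanifold is acyclic modulo powers of $p$, so $\Pi(\partial_P)=\Ind_P^G\Pi_P$, as in \cite[\S5.4]{ACC}. Let $E_P$ be the perfect $\Lambda$-complex with
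\[
H^q(E_P\otimes R)=\Ord^{q-\ell(P)}(\Pi_P,\kappa\alpha_P).
\]
All these groups are finite, so the spectral sequences pass to the limit. Thus the $E_Q$, for $Q$ conjugate to $P$, compute $C(\partial_P)$, both over $\Lambda$ and at each weight.

We separate the faces by means of the centre. Fix an integer $u>1$ prime to $S$. For $\nu\in X_*(A_{L_P})$, translation by the prime-to-$p$ part of $\nu(u)$ is an endomorphism $z_\nu$ of $\Pi_P$, and hence of $C(\partial_P)$. It commutes with $\TT$ and with restriction to smaller strata. Since $\nu(u)$ is rational, $z_\nu$ acts on $E_Q$ by the scalar
\[
\omega_Q(\nu)=(\kappa\alpha_Q)(\nu_Q(u))^{-1},
\]
where $\nu_Q$ is $\nu$ transported to $L_Q$. Similarly $U_\nu$ has finite order on $E_P$, because a power of the prime-to-$p$ part of $\nu(p)$ lies in the tame level.

\subsection{Localisation}
From now on an \emph{eigensystem} $\theta$ consists of a prime $\mathfrak p\not\ni p$ of $\Lambda$ and a character of $\TT$ with values in a finite extension of $\Lambda/\mathfrak p$. Let $c$ be the height of $\mathfrak p$ and $\mc O$ the completed strict henselisation of $\Lambda_{\mathfrak p}$. It is a regular local ring of dimension $c$, with algebraically closed residue field $k$.

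For a perfect complex $C$ with an action of $\TT$, let $C_\theta$ be the summand of $C\otimes\mc O$ whose fibre is the generalised $\theta$-eigenspace. We say that $\theta$ \emph{occurs} in $C$ if $C_\theta\neq0$.

\begin{lemma}\label{lem:semi}
For every specialisation $x$ of $\theta$, the generalised $x$-eigenspace in degree $q$ has dimension at least $\dim H^q(C_\theta\otimes k)$, with equality for general $x$. If a map $C\to C'$ is bijective on the $x$-eigenspaces for a Zariski dense set of $x$, then $C_\theta\cong C'_\theta$.
\end{lemma}
\begin{proof}
Let $R$ be a finite extension of $\Lambda/\mathfrak p$ containing all eigenvalues. Over the completion of $R$ at $x$, the summand attached to $x$ has a minimal model whose ranks are the dimensions at $x$. Its generic fibre contains the $\theta$-part. This gives the inequality.

After inverting a non-zero element of $R$, the cohomology is free and is the sum of its generalised eigenspaces. Moreover distinct eigensystems stay distinct, and a given map has constant rank. The other assertions follow, the last by Nakayama's lemma.
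\end{proof}

\begin{lemma}\label{lem:excess}
Suppose that $H^*(C(S_G)_\theta)$ has finite length.
\begin{enumerate}
\item If it is non-zero, with extreme degrees $s\leq t$, then $\theta$ defines a component $\mc C$ of $\mc E$ with $\codim\mc C=c$ and $e(\mc C)=t-s$.
\item Let $G$ be as in Lemma \ref{lem:dual}, and suppose that $H^*(C(\partial)_\theta)$ is non-zero and of finite length. Then $\theta$ occurs in $C(S_G)$, and the degrees of $H^*(C(\partial)_\theta)$ lie in the union of two intervals of length $t-s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Finite length means that $\theta$ is a minimal prime of the Hecke algebra. A non-zero $\mc O$-module of finite length has projective dimension $c$, so the extreme degrees of $C(S_G)_\theta\otimes k$ are $s-c$ and $t$. Apply Lemma \ref{lem:semi}.

(2) The cohomology of $C_c(S_G)_\theta$ also has finite length. By Lemma \ref{lem:dual} at a general specialisation, $\theta$ occurs in both $C(S_G)$ and $C_c(S_G)$, and the fibre of $C_c(S_G)_\theta$ has extreme degrees $d-t$ and $d-s+c$. So its cohomology lies in $[d+c-t,d+c-s]$. Now use the long exact sequence.
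\end{proof}

\subsection{The boundary along an Eisenstein family}
Fix $\theta$ and a rational Levi subgroup $M\supset T$. A \emph{chamber} is a rational parabolic subgroup with Levi $M$. The \emph{margin} $d(\beta)$ of an indivisible root $\beta$ of $A_M$ is the number of positive absolute roots restricting to a positive multiple of $\beta$, minus the number of negative ones. We call $\beta$ \emph{winning} if $d(\beta)>0$. For a chamber $Q$ we have
\begin{equation}\label{eq:length}
2\ell(Q)=\dim U_Q+\sum_{\beta\text{ in }Q}d(\beta).
\end{equation}

\begin{ass}\label{ass}
All margins are non-zero, and:
\begin{enumerate}
\item if $\theta$ occurs in $E_P$ for a proper face $P$, then $P$ is rational and contains $M$;
\item $\kappa(\nu(u))\in k$ is transcendental over $\Q_p$ for every non-zero $\nu\in X_*(A_M)$;
\item there is an integer $q_M$ such that, for every chamber $Q$, the cohomology of $E_{Q,\theta}$ is non-zero, of finite length, and concentrated in degree $q_M+\ell(Q)$.
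\end{enumerate}
\end{ass}

By (2), distinct conjugate rational faces containing $M$ have distinct characters $\omega_P$. So the $z_\nu$ split the localised complexes of the strata into summands $D_P$, one for each proper rational $P\supset M$, with $H^*(D_P)=H^*(E_{P,\theta})$. Restriction commutes with the $z_\nu$, so it maps $D_P$ into the sum of the $D_{P'}$ with $P'\subset P$. The Mayer--Vietoris spectral sequence becomes
\begin{equation}\label{eq:MV}
\mathsf E_1^{i,q}=\bigoplus_{P\supset M\text{ of corank }i+1}H^q(D_P)\ \Longrightarrow\ H^{i+q}(C(\partial)_\theta).
\end{equation}

\begin{defin}\label{def:classical}
A rational face $P\supset M$ is \emph{classical} if $\theta$ has a Zariski dense set of specialisations $x$, of algebraic weights $\lambda$, such that:
\begin{itemize}
\item $\lambda+\alpha_P$ is regular dominant for $L_P$;
\item $\pr_Mh$ is large and positive on the winning roots of $L_P$;
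\item $x$ is cuspidal on no face contained in $P$ other than a chamber.
\end{itemize}
The \emph{top} of $P$ is then the chamber in $P$ that contains the winning roots of $L_P$.
\end{defin}

\begin{prop}\label{prop:top}
If $P$ is classical with top $Q$, restriction is an isomorphism $D_P\to D_Q$.
\end{prop}
\begin{proof}
We apply Lemma \ref{lem:semi}, adding the $z_\nu$ to the Hecke operators. So take a general $x$ as in Definition \ref{def:classical}, and put $L=L_P$. The restriction map is obtained by applying $\Ind_P^G$ to $\Pi_P\to\Ind_{Q\cap L}^L\Pi_Q$. In the two spectral sequences of Proposition \ref{prop:geom}, only the face $P$ contributes to the eigenspace of $(x,\omega_P)$. By functoriality, our map is therefore the $x$-part of the classical restriction map
\[
H^*(S_L,V^\vee_{\lambda+\alpha_P})\longrightarrow H^*(\partial_{Q\cap L},V^\vee_{\lambda+\alpha_P}),
\]
followed by projection to the $\omega_Q$-eigenspace. This eigenspace is the $x$-part of the summand of $Q\cap L$ in \eqref{eq:kostant}.

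Apply Theorem \ref{teo:franke} and Lemma \ref{lem:size}(1) to $L$ and to $M$. Both the source and the target reduce to the $x$-part of $I(Q\cap L,\lambda+\alpha_P)$, and the map is the identity.
\end{proof}

Let $\Delta(Q)$ be the set of winning simple roots of a chamber $Q$. Faces containing $Q$ correspond to sets $J$ of simple roots, and a classical one has top $Q$ exactly when $J\subset\Delta(Q)$.

\begin{teo}\label{teo:boundary}
Suppose that Assumption \ref{ass} holds. Let $\mc X$ be a set of proper classical faces, stable under passing to smaller rational faces containing $M$. The subcomplex of $\mathsf E_1^{\bullet,q}$ formed by the faces in $\mc X$ is
\[
\bigoplus_{Q:\ q_M+\ell(Q)=q}H^q(D_Q)\otimes K_Q,
\]
where $K_Q$ is the simplicial cochain complex spanned by the faces of $\mc X$ with top $Q$.

In particular, suppose that $M$ has corank two and that all proper rational faces containing $M$ are classical. Then $H^*(C(\partial)_\theta)$ has finite length, and it is non-zero exactly in the following degrees:
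\begin{itemize}
\item $q_M+\ell(Q)$, for the chambers $Q$ with two winning simple roots;
\item $q_M+\ell(Q)+1$, for the chambers $Q$ with no winning simple root.
\end{itemize}
\end{teo}
\begin{proof}
By Proposition \ref{prop:top}, a face with top $Q$ contributes only to the row $q_M+\ell(Q)$. Let $P'\subset P$ be in $\mc X$. By \eqref{eq:length}, the top of $P$ is the only chamber in $P$ with maximal $\ell$. So if $P$ and $P'$ contribute to the same row, they have the same top $Q$. In that case $D_P\to D_{P'}$ is compatible with the isomorphisms of both sides with $D_Q$. This gives the first assertion.

In corank two, $K_Q$ consists of $Q$ in column $1$ and of $|\Delta(Q)|$ faces in column $0$. Its cohomology is $\Z$ in column $0$ if $|\Delta(Q)|=2$, zero if $|\Delta(Q)|=1$, and $\Z$ in column $1$ if $\Delta(Q)$ is empty. There are no higher differentials.
\end{proof}

\section{A component of codimension one}\label{sec:SO}
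Let $G$ be the split group $\SO_{10}$. We write weights as $h=(a_1,a_2,a_3,b_1,b_2)$, and choose $B$ so that the dominant chamber is
\[
-a_3>a_1>a_2>b_1>|b_2|.
\]
Let $M=\GL_3\times\GL_2$ have the roots $a_i-a_j$ and $\pm(b_1-b_2)$. Put $\mu_0=(1,-2,1,0,0)$, and let $\Xi=\mu_0^\perp$ be the hyperplane $a_1+a_3=2a_2$. It misses the dominant chamber, where $a_1+a_3<0<a_2$.

\subsection{The family}
Take the Hida family of a non-CM elliptic curve over $\Q$ with good ordinary reduction at $p$. Its members of large weight congruent to $2$ modulo $p-1$ come from non-CM newforms of a fixed level prime to $p$.

Consider the integral $h\in\Xi$ with $a_1\equiv b_1\equiv0$ and $a_2\equiv b_2\equiv-1$ modulo $p-1$. If $h$ is sufficiently $M$-dominant, take members of the family of weights $a_1-a_2+1$ and $b_1-b_2+1$. Let $\alpha_l,\beta_l$ and $\alpha'_l,\beta'_l$ be the roots of their Hecke polynomials at a prime $l$. By \cite{GJ} there is a cuspidal representation $\pi_A\otimes\pi_B$ of $M$, of bounded level and infinitesimal character $h$, with Satake parameters
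\[
l^{-a_1}(\alpha_l^2,\alpha_l\beta_l,\beta_l^2),\qquad l^{-b_1}(\alpha'_l,\beta'_l).
\]
It has an ordinary refinement with eigenvalues $(\alpha_p^2,1,\alpha_p^{-2},\alpha'_p,\alpha_p'^{-1})$. These numbers are $p$-adically interpolated by an eigensystem $\theta$ of $\TT$. Its weights fill a component of the divisor $(\kappa\rho)\circ\mu_0=1$. So $c=1$, and Assumption \ref{ass}(2) holds.

Take for $K^p$ a deep principal congruence subgroup. Then these specialisations are cuspidal on \emph{every} chamber. Indeed, relative to the connected maximal compact subgroups, $\pi_A$ has cohomology in degrees $2$ and $3$, and $\pi_B$ has two-dimensional cohomology in degree $1$. The group $\pi_0(K_\infty\cap M(\R))$ has order two and acts on the latter by its regular representation. So there are invariants in degrees $3$ and $4$, whatever sign character the chamber introduces.

By a \emph{general} $h$ we mean one in the above congruence class that is far from finitely many hyperplanes of $\Xi$. The general $h$ in any non-empty open cone of $\Xi$ give a Zariski dense set of specialisations.

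There are four maximal Levi subgroups containing $M$. Write $a$ and $b$ for the coordinates of $A_M$; on $\Xi$ the projection $\pr_Mh$ is given by $a=a_2$ and $b=(b_1+b_2)/2$. Counting roots gives the following table, whose last column is a vector of $\Xi$ satisfying the dominance condition.
\[
\begin{array}{c|c|c|c}
\text{winning root}&\text{margin}&\text{dominance for the Levi}&\text{example}\\\hline
a-b&4-2&a_1>a_2>b_1>b_2>a_3&(3,0,-3,-1,-2)\\
a+b&4-2&a_1>a_2>-b_2>-b_1>a_3&(3,0,-3,2,1)\\
-2a&2-1&-a_3>a_1>|a_2|,\ \ b_1>b_2&(2,-1,-4,1,0)\\
2b&1-0&a_1>a_2>a_3,\ \ b_1>|b_2|&(1,0,-1,1,0)
\end{array}
\]
In each row, dominance on $\Xi$ forces $\pr_Mh$ to be positive on the winning root.

\subsection{The faces in which it occurs}
For a Levi subgroup $L$, let $\mathfrak b_L$ be the space of vectors in the span of its roots that are fixed by the longest element of its Weyl group. Cuspidal cohomology of a split group requires coefficients that are self-dual on the derived group \cite[II.6.12]{BW}. Hence
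\begin{equation}\label{eq:pure}
x\text{ cuspidal on }Q\ \Longrightarrow\ h\perp\mathfrak b_{L_Q}.
\end{equation}
We have $\mathfrak b_L\neq0$ whenever $L$ has a factor $\GL_n$ with $n\geq3$, $\SO_6$ or $\SO_{10}$. This is the case for all $L\supset M$.

\begin{lemma}\label{lem:rigid}
Assumption \ref{ass}(1) holds, and every proper face containing $M$ is classical.
\end{lemma}
\begin{proof}
Let $P$ be a proper face with Levi $L$. Suppose that $P\supset M$ or that $\theta$ occurs in $E_P$.

We first show that $X_*(A_L)\subset X_*(A_M)_\Q+\Q\mu_0$. Only the second case needs a proof. There $\theta(U_\nu)$ is a root of unity for $\nu\in X_*(A_L)$. By Lemma \ref{lem:size}(2), the form $\langle h-\pr_Mh,\nu\rangle$ is bounded on the general $M$-dominant $h$. So it vanishes on $\Xi$, and $\nu-\pr_M\nu\in\Q\mu_0$.

It follows that $L$ has the roots $a_1-a_3$ and $b_1-b_2$. On $\Xi$, dominance for $L$ therefore implies dominance for $M$. Moreover $\Xi$ meets the open dominant cone of $L$. For $L\supset M$ this is in the table, and otherwise it holds because $\mu_0$ is not in the span of the roots of $L$.

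Let $x$ be a specialisation at a general $L$-dominant $h$, and suppose that $x$ is cuspidal on $Q\subset P$. We claim that $L_Q=M$. Since $x$ is also cuspidal on a chamber, Lemma \ref{lem:size}(2) bounds $\pr_Qh-\pr_Mh$. As $h$ is general, $\pr_Q=\pr_M$ on $\Xi$. In the same way \eqref{eq:pure} gives $\mathfrak b_{L_Q}\subset\Q\mu_0$. If $\mu_0\in\mathfrak b_{L_Q}$, both projections kill $\mu_0$, so they are equal and $L_Q=M$.

Otherwise the linear factors of $L_Q$ have size at most two. Let $\tau_j$ be the cuspidal representations on these factors, together with their duals. The Satake parameters at $l$ of unitary representations of our groups have absolute values between $l^{-5}$ and $l^5$. Also the five numbers $0,\pm a,\pm b$ are far apart. Sort the ten Satake parameters of $x$ by absolute value. We find a fixed set of $\tau_j$ whose parameters make up those of $\pi_A$ at almost all $l$. This contradicts \cite[Theorem 4.4]{JS}, since $\pi_A$ is cuspidal on $\GL_3$. The claim follows.

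If $P\supset M$, the claim and the table show that $P$ is classical. If $\theta$ occurs in $E_P$, then so does $x$. By Theorem \ref{teo:franke} and Lemma \ref{lem:size}(1), $x$ is cuspidal on some $Q\subset P$, and so $P\supset M$.
\end{proof}

\begin{lemma}\label{lem:torsion}
For every face $P$, including $G$, the cohomology of $E_{P,\theta}$ has finite length. Assumption \ref{ass}(3) holds with $q_M=4$.
\end{lemma}
\begin{proof}
Suppose the length is infinite. As $c=1$, $\theta$ is then a specialisation of an eigensystem $\theta'$ of $E_P$ over a minimal prime of $\Lambda$. By Theorem \ref{teo:franke}, a Zariski dense set of specialisations of $\theta'$ are cuspidal on one face $Q\subset P$. By \eqref{eq:pure} we have $\mathfrak b_{L_Q}=0$, so $Q$ is proper and does not contain $M$. But by Lemma \ref{lem:semi}, first $\theta'$ and then $\theta$ occur in $E_Q$. This contradicts Lemma \ref{lem:rigid}.

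For a chamber $Q$, the general specialisation of $\theta$ occurs only in the cuspidal cohomology of $M$, in degrees $3$ and $4$. So $E_{Q,\theta}$ has a minimal model in degrees $3+\ell(Q)$ and $4+\ell(Q)$. Being torsion, its cohomology lies in the second of these.
\end{proof}

\begin{teo}\label{teo:SO}
The eigensystem $\theta$ defines an irreducible component of the eigenvariety of $\SO_{10}$ of codimension one and positive excess.
\end{teo}
\begin{proof}
Three of the eight chambers have two winning simple roots, namely
\[
\{a-b,\,2b\},\qquad\{a+b,\,-2a\},\qquad\{a-b,\,-2a\}.
\]
Since $\dim U_Q=16$, formula \eqref{eq:length} gives $\ell(Q)=10,9,8$. The chambers with no winning simple root are their opposites, with $\ell(Q)=6,7,8$. By Theorem \ref{teo:boundary}, $H^q(C(\partial)_\theta)\neq0$ exactly for $q=11,12,13,14$. Two intervals of length zero cannot cover four degrees, so Lemmas \ref{lem:torsion} and \ref{lem:excess} conclude the proof.
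\end{proof}

\section{Components of unbounded excess}\label{sec:CM}
Let $F$ be a CM field of degree $2r>2$ which contains an imaginary quadratic field and in which $p$ splits completely. Let $\Sigma$ be the set of places above $p$. We assume that $S$ contains the primes ramified in $F$, and regard $\GL_n/F$ and $\U(n,n)/F^+$ as groups over $\Q$.

\subsection{Ordinary Galois representations}
Let $\theta$ occur in $C(S_G)$ for one of these groups. By \cite[Chapters IV, V]{Sch} it has a semisimple representation $\varrho_\theta$ of $G_{F,S}$, of dimension $n$ or $2n$, matching its Satake parameters. Its weight and the $\theta(U_\mu)$ define, by local class field theory, an ordered tuple of characters of $G_{F_v}$ for each $v\in\Sigma$. We normalise both as in \cite[\S5]{ACC}.

We say that $\varrho_\theta$ is \emph{ordinary} if at each $v\in\Sigma$ it has a stable full flag with these graded characters, the first being the subrepresentation. A flag induces flags on subquotients, and a direct sum has a flag for every shuffle. So this property passes to specialisations.

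By \eqref{eq:rho}, the normalisations are compatible with faces. If $\theta$ comes from $E_P$, then $\varrho_\theta$ is a sum of Tate twists of the representations of the factors of $L_P$, together with conjugate duals in the unitary case. Its tuples are shuffles of theirs.

We call $\theta$ \emph{generic} if, for some prime $l\neq p$ that splits completely in $F$, the residual representation is unramified above $l$ and no two Frobenius eigenvalues at a place above $l$ have ratio $l$. For $\U(n,n)$, put $d=n^2r$. By \cite{CS} and \cite{Ko}, mod $p$ cohomology localised at a generic eigensystem vanishes below degree $d$, and cohomology with compact support vanishes above degree $d$. After such a localisation, therefore,
\begin{equation}\label{eq:CS}
\begin{gathered}
C(S_G)\text{ has a free model in degrees }\geq d,\\
C_c(S_G)\text{ has a free model in degrees }\leq d.
\end{gathered}
\end{equation}

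The following argument is the degree shifting of \cite[\S5]{ACC}. We give it because our residual representations are reducible.

\begin{prop}\label{prop:lgc}
If $\theta$ is generic, then $\varrho_\theta$ is ordinary.
\end{prop}
\begin{proof}
We use induction on $n$.

\emph{Step 1: $\U(n,n)$, with $c=0$.} Since $F^+\neq\Q$, the central units of the proper Levi subgroups show that $C(\partial)$ is $\Lambda$-torsion. So a Zariski dense set of specialisations of $\theta$ are cuspidal of regular weight. Their Galois representations are ordinary \cite[\S\S2.3, 5.4]{ACC}. Let $\delta_1,\dots,\delta_{2n}$ be the tuple at $v$. By density,
\[
\operatorname{tr}\Big(\varrho_\theta(g)\prod_{i=1}^{2n}\big(\varrho_\theta(g_i)-\delta_i(g_i)\big)\Big)=0\qquad(g\in G_{F,S},\ g_i\in G_{F_v}),
\]
and $\varrho_\theta|G_{F_v}$ has the characteristic polynomials of $\bigoplus\delta_i$. By semisimplicity the product itself vanishes. As the $\delta_i$ are distinct, this gives the flag.

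\emph{Step 2: $\GL_n$.} We may twist $\theta$. Twist it by a Dirichlet character whose value at $l$ has large prime order. The eigensystems of $\U(n,n)$ induced from $\theta$ are then generic.

The complex of $\GL_n$ lies in degrees $[0,d-1]$, and $\ell(P)$ takes every value in $[0,d]$ on the faces of Siegel type. So there is such a face $P$ for which the induced eigensystem $\tilde\theta$ satisfies $H^d(E_{P,\tilde\theta})\neq0$.

Next twist by the $j$th power of the cyclotomic character, with $j$ large and divisible by $p-1$. Let $\nu$ generate $X_*(A_{L_P})$. For another face $P'$ of Siegel type, this multiplies $\omega_P(\nu)/\omega_{P'}(\nu)$ by $u^{\pm j\langle\nu_P,\nu_P-\nu_{P'}\rangle}$, and the exponent is non-zero. So $\omega_P$ differs from all the $\omega_{P'}$, and $H^d(C(\partial_P)_{\tilde\theta})\neq0$.

We claim that $\varrho_{\tilde\theta}$ is ordinary. If $\tilde\theta$ occurs in the complex of a stratum strictly contained in $\partial_P$, this follows by induction. Otherwise Mayer--Vietoris shows that $H^d(C(\partial)_{\tilde\theta})\neq0$. By \eqref{eq:CS}, the module $H^d(C(S_G)_{\tilde\theta})$ is then non-zero and torsion-free. So $\tilde\theta$ is a specialisation of an eigensystem treated in Step 1, which proves the claim.

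The summand $\varrho_\theta$ of $\varrho_{\tilde\theta}$ inherits a flag at $v$. For large $j$, none of its characters belongs to the conjugate dual half of the tuple of $\tilde\theta$. So they are those of $\theta$, in the right order.

\emph{Step 3: $\U(n,n)$ in general.} If $\theta$ occurs in $C(\partial)$, use Step 2 and induction. Otherwise $C(S_G)_\theta$ is free in degree $d$ by \eqref{eq:CS}, and $\theta$ is a specialisation of an eigensystem treated in Step 1.
\end{proof}

\subsection{The families}
Fix $m\geq1$ and a prime $r>m(m+2)$. Let $F$ be the compositum of an imaginary quadratic field $F_0$ and a cyclic field of degree $r$, with $p$ split in both. For the latter one can take a subfield of $\Q(\mu_l)$, where $l$ splits completely in $\Q(\mu_r,p^{1/r})$. Leopoldt's conjecture holds for $F$ by \cite{Br}. So the Galois group $\Gamma$ of the compositum of its $\Z_p$-extensions has rank $r+1$.

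Put $(a_1,a_2,a_3)=(1,m,r-m-1)$, with indices taken modulo $3$. Partition $\Sigma=\Sigma_1\sqcup\Sigma_2\sqcup\Sigma_3$ so that exactly $a_i$ of the $r$ pairs $\{v,\bar v\}$ have one member in $\Sigma_{i+1}$ and the other in $\Sigma_{i+2}$. Then $|\Sigma_i|=r-a_i$, the set $\Sigma_i$ contains no conjugate pair, and its complement contains a CM type. We arrange that $\Sigma_2$ has places above both $p$-adic primes of $F_0$.

For $\GL_3$, let $B$ be given by the following orders on the coordinates:
\[
(2,3,1)\text{ at }\Sigma_1,\qquad(3,1,2)\text{ at }\Sigma_2,\qquad(1,2,3)\text{ at }\Sigma_3.
\]
Thus $i$ precedes $i+1$ exactly outside $\Sigma_i$, and the root $e_i-e_{i+1}$ has margin $2a_i>0$.

For $\U(3,3)$, let $P^\pm$ be the two rational parabolic subgroups with Levi $\GL_3$. Let $B\subset P^+$ be the inverse image of the above Borel subgroup. The other winning roots are then the $e_i+e_j$ and the $2e_i$.

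Let $\psi$ be a Dirichlet character, and let $\chi_1,\chi_2,\chi_3$ be the products of $\psi$ with three independent universal characters of $\Gamma$. For $\GL_3$, let $\theta$ be the eigensystem with $\varrho_\theta=\bigoplus\chi_i$, whose tuples are the $\chi_i|G_{F_v}$ in the order given by $B$. For $\U(3,3)$ we add the conjugate duals $\chi_i^*=\chi_i^{-c}\epsilon^{-5}$, where $\epsilon$ is the cyclotomic character. They come last at every $v$. Take a prime $l\not\equiv1\pmod p$ split in $F$, and choose $\psi(l)$ of large prime order. Then both eigensystems are generic.

In both cases $M=T=\mathrm{Res}_{F/\Q}\mathbb G_m^3$ and $c=3(r-1)$. We take for $K^p$ a deep principal congruence subgroup.

\begin{lemma}\label{lem:CMfaces}
Assumption \ref{ass} holds. Every proper rational face is classical, except possibly $P^\pm$.
\end{lemma}
\begin{proof}
Suppose that $\theta$ occurs in $E_P$. Each linear factor of $L_P$ carries a sum of some of the characters of $\varrho_\theta$. These characters are distinct at every $v\in\Sigma$. By Proposition \ref{prop:lgc}, the factor occupies their coordinates at every $v$. Hence $P$ is rational, which is (1).

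Condition (2) holds because $u$ has infinite order in $\Gamma$.

For a chamber $Q$, the complex $E_{Q,\theta}$ is a non-empty sum of Koszul complexes on a basis of a congruence subgroup of $T(\Z)$, shifted by $\ell(Q)$. By Leopoldt's conjecture this basis gives a regular system of parameters of $\mc O$. So (3) holds with $q_M=c$.

The algebraic weights of the family satisfy $h_{i,v}+h_{i,\bar v}=w_i$, with $w_i$ independent of $v$. Those in any non-empty open cone of this linear space are Zariski dense. Let $P\neq P^\pm$ be a proper rational face. Up to sign, $L_P$ has at most one of the roots $e_i-e_{i+1}$. Dominance for this root asks that $h_{i,v}-h_{i+1,v}$ be negative on $\Sigma_i$ and positive elsewhere. This is possible because $\Sigma_i$ contains no conjugate pair. It forces $w_i>w_{i+1}$, because some pair misses $\Sigma_i$. Adding a large constant to all the $h_{i,v}$ takes care of the remaining roots.

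Choose $h$ in this cone with $\pr_Mh$ far from all walls. If the specialisation is cuspidal on a face $Q$, then $\pr_Qh-\pr_Mh$ is bounded by Lemma \ref{lem:size}(2). So $\pr_Qh$ is regular and lies in the Weyl chamber of a rational Borel subgroup. Hence $Q$ is a Borel subgroup, and it is rational, being conjugate to that one under the rational Weyl group.
\end{proof}

\subsection{Rigidity}
We now show that these families lie in no larger component. Every Galois representation below factors through a finite continuous algebra over a complete Noetherian local ring. This property is preserved by reduction of lattices, so all cocycles are continuous.

Put $H=\Hom(\Gamma,\Q_p)$. Restriction to local units identifies $H$ with the space of $(y_v)_{v\in\Sigma}$ such that $y_v+y_{\bar v}$ is independent of $v$. Let $\tau_w\colon F\to\Q_p$ be the embedding at $w$, and let $\varpi_v$ generate the power of $v$ given by the class number. If $y_v=0$, then up to a fixed non-zero rational factor
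\begin{equation}\label{eq:frob}
y(\mathrm{Frob}_v)=\sum_{w\neq v}y_w\log_p\tau_w(\varpi_v).
\end{equation}

For $\Sigma'\subset\Sigma$, let $\Sel_{\Sigma'}(\chi)$ be the space of classes in $H^1(G_{F,S},\chi)$ that are trivial at the places of $\Sigma'$. When $\chi$ is non-trivial at these places, it is the $H^1$ of a perfect complex. So its dimension can only grow under specialisation.

\begin{lemma}\label{lem:selmer}
\begin{enumerate}
\item Let $\chi$ be the universal character of $\Gamma$, over a field containing $\Z_p[[\Gamma]]$. If $\Sigma'$ has $r$ elements and contains at most one conjugate pair, then $\Sel_{\Sigma'}(\chi)=0$.
\item We have $\Sel_\Sigma(\chi_j^*/\chi_i)=0$ for all $i,j$.
\item If $y\in H$ vanishes on $G_{F_v}$ for all $v\in\Sigma_2$, then $y=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) There is a CM type $\Phi$ such that either $\Sigma'=\Phi$, or $\Sigma'=(\Phi\setminus\{z\})\cup\{\bar w\}$ with $z\neq w$ in $\Phi$. Let $a\in H$ be $0$ on $\Phi$ and $1$ on $\bar\Phi$. For $v\in\Phi$, formula \eqref{eq:frob} is the logarithm of a $p$-adic unit whose complex absolute value is not $1$. So $a$ is non-zero on $G_{F_v}$ for every $v\in\Sigma$. Scale $a$ to be integral and specialise $\chi$ to $(1+t)^a$.

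Suppose there is a non-zero class. Represent it by a cocycle over $\Q_p[[t]]$ that is non-zero modulo $t$ and vanishes at some $g_0$ with $a(g_0)\neq0$. Its reduction $y\in H$ is not a multiple of $a$. At $v\in\Sigma'$ the cocycle is an integral multiple of $(\chi-1)/t$, so $y|G_{F_v}$ is a multiple of $a|G_{F_v}$.

Subtracting a multiple of $a$, we obtain $y\neq0$ with $y_v+y_{\bar v}=0$ for all $v$, and $y_v=0$ on $\Phi\cap\Sigma'$. This is impossible if $\Sigma'=\Phi$. In the other case $y$ is supported on $\{z,\bar z\}$. At $\bar w$, the character $a$ is ramified and $y$ is not, so $y(\mathrm{Frob}_{\bar w})=0$. By \eqref{eq:frob}, $\varpi_{\bar w}/\overline{\varpi_{\bar w}}$ is a root of unity, which is absurd.

(2) Specialise to a finite order character times the universal cyclotomic character. A non-zero class gives a non-zero map to a free Iwasawa module, from the Galois group of the maximal abelian $p$-extension of a cyclotomic $\Z_p$-extension that is unramified outside $S\setminus\{p\}$. But this Galois group is a torsion module, by Iwasawa's theorem.

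(3) The space of $y$ with $y_v=0$ on $\Sigma_2$ has dimension $m+1$ and is defined over $\Q$. In a rational basis, the values $y(\mathrm{Frob}_v)$ for $v\in\Sigma_2$ form an $(m+1)\times(r-m)$ matrix $X$ of $p$-adic logarithms of algebraic numbers. The theorem of Waldschmidt and Masser \cite{Wa} says that, if ${}^ty\,Xn\neq0$ for all non-zero integral vectors $y$ and $n$, then
\[
\operatorname{rank}X\geq\frac{(m+1)(r-m)}{r+1}.
\]
The right side exceeds $m$ because $r>m(m+2)$. So it is enough to check the hypothesis.

Identify $\Sigma$ with the cyclic group $\mathrm{Gal}(F/\Q)$ of order $2r$. By \eqref{eq:frob}, ${}^ty\,Xn$ is the logarithm of a $p$-adic unit whose divisor is a non-zero multiple of the product $y^\iota n$ in the group ring, where $\iota$ is inversion. It suffices to see that this product is non-zero.

As $r$ is prime, a faithful character kills a rational vector $y$ only if $y_v-y_{\bar v}$ is constant on the places above one prime of $F_0$. For $n$ this forces $n=0$, since $\Sigma_2$ contains no conjugate pair and misses one. For $y$ it forces $y$ to be constant above each prime of $F_0$, hence zero by the choice of $\Sigma_2$. So a faithful character does not kill $y^\iota n$.
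\end{proof}

By (1), an ordinary extension with sub $\chi_{i+1}$ and quotient $\chi_i$ splits, since it splits locally outside $\Sigma_i$. In the opposite direction there are non-split extensions. The key point is that two consecutive ones cannot be composed.

\begin{lemma}\label{lem:collide}
Let $V$ be a non-split ordinary extension over $k$ with sub $\chi_2$ and quotient $\chi_3$. Every ordinary extension with sub $\chi_1$ and quotient $V$ splits.
\end{lemma}
\begin{proof}
Everything is defined over a finite extension of the fraction field of $\Z_p[[\Gamma^3]]$. Extend to it the valuation given by the order of vanishing along $\chi_2=\chi_3$, and let $A$ be the valuation ring. Put $\eta=\chi_2/\chi_3$. The elements $\eta(g)-1$, for $g\neq1$ in $\Gamma$, all have the same valuation; let $t$ be one of them. Then $(\eta-1)/t$ reduces to a homomorphism $a$ that is non-zero on $G_{F_v}$ for every $v\in\Sigma$. The reduction $\chi$ of $\chi_1/\chi_2$ is the universal character of $\Gamma$.

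Represent $V$ by a cocycle $y$ for $\eta$ with values in $A$. Choose it with non-zero reduction $\bar y$, and vanishing at some $g_0$ with $a(g_0)\neq0$. Then $\bar y$ is not a multiple of $a$. At $v\in\Sigma_2$ the extension splits, so $y=c_v(\eta-1)/t$ on $G_{F_v}$, with $c_v\in A$. By Lemma \ref{lem:selmer}(3), the reductions of the $c_v$ are not all equal.

Choose a basis $f_2,f_3$ of $V$ in which the action is
\[
\chi_3\otimes\begin{pmatrix}\eta&ty\\0&1\end{pmatrix},
\]
and let $\bar V$ be the reduction of the lattice it spans. The action on $\bar V$ is \emph{scalar}. At $v\in\Sigma_2$, the stable line $L_v$ with character $\chi_3$ is spanned by $f_3-c_vf_2$. So the reduced lines $\bar L_v$ span $\bar V$.

Let $\xi\in H^1(G_{F,S},\Hom(V,\chi_1))$ be the class of an ordinary extension. It is trivial at $\Sigma_1$, and its restriction to $L_v$ is trivial at $v\in\Sigma_2$. Suppose $\xi\neq0$. Represent it by an integral cocycle with non-zero reduction that vanishes at some $g_1$ with $\chi(g_1)\neq1$. The reduction is then a non-zero class, that is, a non-zero linear map
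\[
\bar\xi\colon\bar V\longrightarrow H^1(G_{F,S},\chi).
\]
The local conditions persist after reduction, because $\chi$ is non-trivial on each $G_{F_v}$. So for $v\in\Sigma_2$ we have $\bar\xi(\bar L_v)\subset\Sel_{\Sigma_1\cup\{v\}}(\chi)$. This space is zero by Lemma \ref{lem:selmer}(1), as $|\Sigma_1|=r-1$. Hence $\bar\xi=0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:minimal}
For both groups, $H^*(C(S_G)_\theta)$ has finite length.
\end{prop}
\begin{proof}
Otherwise $\theta$ is a specialisation, in codimension one, of an eigensystem $\theta'$ of $C(S_G)$. By Proposition \ref{prop:lgc}, $\varrho_{\theta'}$ is ordinary. We may realise its absolutely irreducible constituents over a complete discrete valuation ring whose closed point is $\theta$. Their reductions are ordinary and multiplicity-free. By Ribet's lemma, in the form of \cite{Be}, any character in the reduction of a constituent is the socle of the reduction of some lattice. We show that all the constituents are characters.

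Suppose the reduction of a constituent involves both some $\chi_i$ and some $\chi_j^*$. Take a lattice with socle $\chi_j^*$. By Lemma \ref{lem:selmer}(2), we can reorder a composition series of the reduction so that the unstarred characters come first. This contradicts the choice of the socle. By conjugate duality it remains to treat the constituents that involve only the $\chi_i$.

A constituent of dimension two would give a non-split ordinary extension with sub $\chi_{i+1}$ and quotient $\chi_i$, and there is none. For one of dimension three, take a reduction with socle $\chi_1$, and let $V$ be its quotient by the socle. Then $\chi_3$ is not a subrepresentation of $V$, since ordinary extensions with sub $\chi_1$ and quotient $\chi_3$ split. So $V$ is non-split with sub $\chi_2$. By Lemma \ref{lem:collide} the reduction is $\chi_1\oplus V$, again contradicting the choice of the socle.

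Thus $\varrho_{\theta'}$ is a sum of characters deforming those of $\varrho_\theta$, and the tuples of $\theta'$ are their restrictions. By class field theory the weight of $\theta'$ is trivial on a subgroup of finite index of $T(\Z)$. Its prime in $\Lambda$ therefore has height at least $3(r-1)=c$. But it is strictly contained in $\mathfrak p$, because the Hecke algebra is finite over $\Lambda$. This is a contradiction.
\end{proof}

\subsection{The excess}
\begin{teo}\label{teo:CM}
For $G=\GL_3/F$ and for $G=\U(3,3)$, the eigensystem $\theta$ defines an irreducible component of the eigenvariety of excess at least $2m-1$.
\end{teo}
\begin{proof}
We start with $\GL_3$. The three cyclic orders of $(1,2,3)$ give the chambers with two winning simple roots, and they have $\ell(Q)=4r-2a_i$. Their opposites have no winning simple root, and $\ell(Q)=2r+2a_i$. By Lemma \ref{lem:CMfaces} and Theorem \ref{teo:boundary}, $H^*(C(\partial)_\theta)$ is non-zero in the degrees
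\[
c+4r-2a_i\quad\text{and}\quad c+2r+2a_i+1\qquad(i=1,2,3).
\]
Among them are $c+4r-2$, $c+4r-2m-1$ and $c+2r+3$. Their mutual distances are at least $2m-1$, since $r\geq2m+2$. By Proposition \ref{prop:minimal} and Lemma \ref{lem:excess}, two of them lie in one interval of length $t-s$. So $t-s\geq2m-1$.

Our $S_{\GL_3}$ is a bundle of $(r-1)$-dimensional tori over the space used in \cite{Han}, where one divides by the whole archimedean centre. By Leray--Hirsch, using classes pulled back by the determinant, the two cohomologies differ by the cohomology of the torus. The weight space of \cite{Han} has codimension $r-1$ in ours. So $l(x)$ and the codimension both drop by $r-1$, and the excess is unchanged.

Now let $G=\U(3,3)$, so that $d=9r$. Apply Theorem \ref{teo:boundary} with $\mc X$ the set of proper rational faces other than $P^\pm$. A chamber $Q$ is a signed permutation $(x_1,x_2,x_3)$ of the $e_i$, with simple roots $x_1-x_2$, $x_2-x_3$ and $2x_3$. There are three cases.
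\begin{itemize}
\item The signs are mixed. Consider the last $i$ for which $x_i$ and $x_{i+1}$ have different signs. Exactly one of $x_i-x_{i+1}$ and $2x_3$ is winning. So $\Delta(Q)$ is non-empty and proper, $K_Q$ is indexed by all its subsets, and $K_Q$ is acyclic.
\item All signs are positive. Then $2x_3$ is winning, and $K_Q$ is indexed by the subsets of $\Delta(Q)$ that do not contain both of the other simple roots. Adding or removing $2x_3$ pairs off these subsets, so $K_Q$ is acyclic.
\item All signs are negative. Then $\ell(Q)\leq6r$, so $Q$ contributes only to a row $q\leq c+6r=d-3$.
\end{itemize}
The two remaining faces lie in column $0$ of \eqref{eq:MV}, which has three columns. The complex $D_{P^-}$ has no cohomology in degree $\geq d$, as $\ell(P^-)=0$. Therefore
\[
H^q(C(\partial)_\theta)\cong H^q(D_{P^+})\qquad\text{for }q\geq d.
\]
Since $\ell(P^+)=d$, the right side contains as a direct summand the degree $q-d$ cohomology of a cyclotomic twist of the localised complex of $\GL_3$ just considered. By \eqref{eq:CS}, $H^q(C(S_G)_\theta)$ surjects onto the left side for $q\geq d$. So $C(S_G)_\theta$ has cohomology in two degrees at distance at least $2m-1$. Proposition \ref{prop:minimal} and Lemma \ref{lem:excess}(1) finish the proof.
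\end{proof}

Our examples leave open the symplectic case of \cite{BR}.

\begin{quest}
Does the eigenvariety of $\mathrm{GSp}_{2g}/\Q$ have a component of positive excess when $g$ is large?
\end{quest}

\end{document}
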